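\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{que}{Question}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lthm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\newtheorem{dfn}[prop]{Definition}

\newcommand{\dft}[1]{\textbf{\textit{#1}}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\shBIS}{\mathrm{\#BIS}}
\newcommand{\shP}{\mathrm{\#P}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Rotation Posets under Restricted Preferences: \\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

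\begin{document}

\maketitle

\begin{abstract}
The stable matchings of an instance correspond to the downsets of its rotation poset. Cheng and Rosenbaum determined which posets occur under four restrictions on the preferences. Every finite poset occurs in the $3$-bounded, $6$-attribute and $(2,\infty)$-list models, while a family of posets occurs with bounded range exactly when it has bounded pathwidth.

We give a short proof of these results. All four constructions are verified by one criterion, which we derive from the definition of stability by taking a minimal counterexample and comparing two sums. The pathwidth bound needs two further short lemmas. The proof also gives more: two attributes suffice in place of six. This is best possible, and it confirms a conjecture of Cheng and Rosenbaum.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

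In the stable marriage problem of Gale and Shapley~\cite{GS}, men and women rank one another, and one seeks a matching that no man and woman would both abandon in order to be together. Irving and Leather~\cite{IL} showed that the stable matchings of an instance $I$ are encoded by the downsets of a poset $\calR(I)$, the rotation poset. We say that $I$ \dft{realizes} any poset isomorphic to $\calR(I)$. They also showed that every finite poset is realized by some instance, which is why counting stable matchings is hard.

One may hope that structured preferences lead to simpler posets. For example, the lists may be short ($k$-bounded), may come from scoring a few numerical features ($k$-attribute), may be shared by many agents ($k$-list), or may nearly agree with one another ($k$-range). The last three models are due to Bhatnagar, Greenberg and Randall~\cite{BGR}. Cheng and Rosenbaum~\cite{CR} proved that the hope fails in the first three models, where in the list model only one sex is restricted. In the fourth model they proved that it is justified, and that the relevant parameter of the poset is its pathwidth. The purpose of this paper is to give a simpler proof of their characterization.

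\subsection{Our Contributions}

We prove the following form of the Cheng--Rosenbaum theorem. The terms are defined in Section~\ref{sec:background}.

\begin{thm}
\label{thm:main}
Let $\calP$ be a finite poset, given by a Hasse diagram with $p\geq 1$ vertices and $q$ edges.
\begin{enumerate}
\item[(i)] $\calP$ is realized by a $3$-bounded instance with $O(p+q)$ agents, computable in time $O(p+q)$.
\item[(ii)] $\calP$ is realized by a $2$-attribute instance with $O(p+q)$ agents, whose profiles are computable in time $O(p+q)$.
\item[(iii)] $\calP$ is realized by a $(2,\infty)$-list instance and by an $(\infty,2)$-list instance, each with $4p$ agents and computable in time $O(p^2)$.
\item[(iv)] If $\calP$ has a path decomposition of width $k$, then it is realized by a $5(k+1)$-range instance with $O((k+1)p)$ agents. Given such a decomposition with $O(p)$ bags, the instance is computable in time $O((k+1)^2p^2)$.
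\item[(v)] If $\calP$ is realized by a $k$-range instance of size $n$, then it has a path decomposition of width less than $36k^2$, computable from the instance in time $O(k^2n+n^2)$.
\end{enumerate}
\end{thm}

The five parts correspond to Theorems 4.2, 4.7, 5.5, 6.7 and 7.9 of~\cite{CR}.\footnote{We use the numbering of the arXiv version throughout.} There, (ii) has six attributes, (iii) has $O(p+q)$ agents, (iv) has range $9(k+2)$, and (v) has width $50k^2$. Cheng and Rosenbaum conjectured that three attributes suffice and asked what happens with two. Part~(ii) answers both points. It is optimal, since the rotation poset of a $1$-attribute instance is a chain~\cite{CGM}.

\paragraph{One criterion for all constructions.}
The constructions in~\cite{CR} are analyzed in stages. First, the rotations of an instance with incomplete lists are found by induction, and their order is determined. The lists are then completed, and a comparison of shortlists shows that the poset has not changed. In the list and range models this comparison requires further inductions, which trace the Gale--Shapley algorithm on the completed instance.

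We keep the gadget of~\cite{CR} but replace this analysis by Lemma~\ref{lem:criterion}, which applies directly to the final lists. Its three hypotheses take a few lines to check in each model. They allow an agent to rank many others above his or her stable partners. This freedom lets us use $4$-cycles throughout the list model, and lets us replace the cyclic polytopes of~\cite{CR} by points near the corners of a triangle.

\paragraph{The pathwidth bound.}
For (v) we follow the plan of~\cite{CR}: stable partners have similar ranks, so rotations can be placed into bags by rank. Two changes shorten the argument. We number the agents by one fixed preference list for each sex, so that no estimate is needed for the number of agents of given rank. We also account for each edge of the Hasse diagram by a single blocking pair, which replaces the case analysis of Gusfield's rotation digraph.

\subsection{Related Work}

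Blair~\cite{Blair} proved that every finite distributive lattice is a lattice of stable matchings, and efficient constructions followed in~\cite{IL,GILS}. The work closest to ours is of course~\cite{CR}. From it we take the gadget of Definition~\ref{dfn:frame}, the idea of laying cycles along a path decomposition and completing the lists bag by bag, and the counting argument of Lemma~\ref{lem:near} (cf.~\cite[Lemma~7.3]{CR}). We do not use any of its results without proof.

Chebolu, Goldberg and Martin~\cite{CGM} realized posets of height two with three attributes. Their instances have three classes of agents of each sex, indexed by the edges of a graph and wired together by permutations. The layout in Section~\ref{sec:attribute} is of the same kind, although our lists and our geometry differ from theirs. Eppstein~\cite[Theorem~4.1]{Epp} realized every finite distributive lattice with at most three stable partners per agent. His construction offers another route to $3$-bounded instances, but does not address the other models. We know of no earlier proof of (ii).

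\subsection{Paper Overview}

Section~\ref{sec:background} gives definitions and the classical facts we use, and Section~\ref{sec:generic} proves the criterion. Sections~\ref{sec:attribute}--\ref{sec:range} apply it to obtain parts (i)--(iv) of Theorem~\ref{thm:main}. Section~\ref{sec:upper} proves part~(v). Sections~\ref{sec:algo} and~\ref{sec:discussion} contain consequences and questions.

\section{Background and Preliminaries}
\label{sec:background}

Write $[n]=\set{1,\ldots,n}$. An \dft{instance} of \dft{size} $n$ has $n$ men and $n$ women, called \dft{agents}. Each agent has a strictly ordered \dft{list} of agents of the other sex, and $a$ lists $b$ exactly when $b$ lists $a$. The position of $b$ in the list of $a$ is the \dft{rank} $P_a(b)$; smaller ranks are preferred. A \dft{matching} $\mu$ is a set of disjoint pairs of agents who list each other, and $\mu(a)$ is the partner of $a$. Two agents who list each other \dft{block} $\mu$ if each is unmatched or prefers the other to his or her partner. A matching is \dft{stable} if no pair blocks it, and agents paired in some stable matching are \dft{stable partners}. We write $\mu\leq\mu'$ if every man likes $\mu$ at least as well as $\mu'$.

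\subsection{Posets and Pathwidth}

The \dft{Hasse diagram} $H(\calP)$ of a finite poset $\calP$ has an edge $(u,v)$ when $u\prec v$ and no element lies strictly between them. A set $Z\subseteq\calP$ is a \dft{downset} if there is no such edge with $u\notin Z$ and $v\in Z$. The lattice of downsets, ordered by inclusion, determines $\calP$ up to isomorphism, because its join-irreducible elements form a copy of $\calP$ (Birkhoff~\cite{Birk}).

A \dft{path decomposition} of $\calP$ is a sequence $X_1,\ldots,X_r$ of subsets of $\calP$, called \dft{bags}, with two properties. For each $v$ the set $\set{j : v\in X_j}$ is a nonempty interval, and the intervals of the two ends of each edge of $H(\calP)$ intersect. The \dft{width} is $\max_j\abs{X_j}-1$, and the least possible width is the \dft{pathwidth} of $\calP$. By repeatedly deleting a bag that is empty or contained in the preceding bag, we can arrange that $r\leq\abs{\calP}$.

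\subsection{The Rotation Poset}

We regard a \dft{rotation} as a cycle that alternates between men and women, its edges being the pairs that the rotation breaks or creates. The following classical statement contains all that we need about the structure of the \dft{rotation poset} $\calR(I)$. Here $\sd$ denotes symmetric difference.

\begin{lthm}[Irving and Leather~\cite{IL}; see also~\cite{GI}]
\label{thm:IL}
There is an order isomorphism $Z\mapsto\mu_Z$ from the downsets of $\calR(I)$ to the stable matchings of $I$. If $\rho\notin Z$ and both $Z$ and $Z\cup\set{\rho}$ are downsets, then $\mu_{Z\cup\set{\rho}}=\mu_Z\sd\rho$. This change gives each man on $\rho$ a worse partner and each woman on $\rho$ a better one.
\end{lthm}

In particular, $I$ realizes $\calP$ as soon as its stable matchings are order isomorphic to the downsets of $\calP$. For running times only, we also use the next result.

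\begin{lthm}[Gusfield~\cite{Gus}]
\label{thm:gusfield}
For an instance $I$ of size $n$, one can compute in time $O(n^2)$ all rotations, together with a digraph on them whose transitive closure is $\calR(I)$.
\end{lthm}

\subsection{Restricted Preference Models}

An instance is \dft{$k$-bounded} if no list has more than $k$ entries. In the remaining models the lists are \dft{complete}, that is, they contain everyone of the other sex.
\begin{itemize}
\item In a \dft{$k$-attribute} instance, each agent $a$ has a \dft{profile} consisting of a point $\vec a\in\R^k$ and a linear function $\varphi_a\colon\R^k\to\R$. The agent lists the agents $b$ of the other sex by strictly decreasing value of $\varphi_a(\vec b)$.
\item In a \dft{$(k,\infty)$-list} instance, the men have at most $k$ different lists among them. In an \dft{$(\infty,k)$-list} instance, the women do.
\item In a \dft{$k$-range} instance, any two ranks given to the same agent differ by at most $k-1$.
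\end{itemize}
Each model for $k$ is contained in the same model for $k+1$.

\section{A Generic Criterion}
\label{sec:generic}

For this section and the next three, fix a poset $\calP$ as in Theorem~\ref{thm:main}. Name its elements $1,\ldots,p$ so that $u\prec v$ implies $u<v$. The gadget of~\cite[Section~3]{CR} can be described as follows.

\begin{dfn}
\label{dfn:frame}
A \dft{frame} for $\calP$ consists of:
\begin{itemize}
\item disjoint directed cycles $C_1,\ldots,C_p$ of agents, each of length at least four and alternating between men and women;
\item for each edge $(u,v)$ of $H(\calP)$, a \dft{link} joining a woman of $C_u$ to a man of $C_v$.
\end{itemize}
We write $a^+$ and $a^-$ for the successor and predecessor of $a$ on its cycle. The \dft{basic list} of $a$ consists of $a^+$, then the agents linked to $a$ in any order, then $a^-$.
\end{dfn}

Each cycle is meant to act as a switch between its two perfect matchings, and a link is meant to prevent $C_v$ from switching before $C_u$. The next lemma says when arbitrary lists have this effect.

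\begin{lem}
\label{lem:criterion}
An instance on the agents of a frame for $\calP$ realizes $\calP$ if the following conditions hold.
\begin{enumerate}
\item[(A)] Each agent $a$ lists $a^+$ before $a^-$, and lists the agents linked to $a$ between them.
\item[(B)] If $a$ prefers $b$ to $a^-$ and $b$ prefers $a$ to $b^-$, then $a$ and $b$ are linked.
\item[(C)] There is a real function $h$ on the agents such that $h(b)<h(a^+)$ whenever $a$ prefers $b$ to $a^+$.
\end{enumerate}
\end{lem}

\begin{proof}
For $Z\subseteq\calP$, let $\nu_Z$ match each man $m$ of $C_v$ to $m^-$ if $v\in Z$, and to $m^+$ otherwise. Every agent $a$ then has $a^+$ or $a^-$ as a partner, so by (A) and (B) only a link can block $\nu_Z$. By (A), the link of an edge $(u,v)$ blocks exactly when both its ends are matched to their predecessors, that is, when $u\notin Z$ and $v\in Z$. Hence $\nu_Z$ is stable if and only if $Z$ is a downset. Moreover, $\nu_Z\leq\nu_{Z'}$ if and only if $Z\subseteq Z'$. It remains to show that every stable matching $\mu$ has the form $\nu_Z$.

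Call $a$ \emph{lucky} if $a$ is matched and prefers $\mu(a)$ to $a^+$. Since $b$ and $b^-$ do not block $\mu$,
\begin{equation}
\label{eqn:lucky}
\text{if $b^-$ is not lucky, then $b$ is matched to $b^-$ or to someone better.}
\end{equation}
Suppose there is a lucky agent. Choose one, $a$, with $h(a^+)$ least, and let $b=\mu(a)$. By (C) we have $h(b)<h(a^+)$, so $b^-$ is not lucky. In particular $b^-\neq a$, and by~\eqref{eqn:lucky}, $b$ prefers $a$ to $b^-$. Also $a$ prefers $b$ to $a^+$, and hence to $a^-$. So $a$ and $b$ are linked by (B), which contradicts (A) because $a$ lists $b$ before $a^+$.

Thus nobody is lucky. By~\eqref{eqn:lucky} and (B), $\mu$ is a perfect matching made up of cycle edges and links. Give each agent of $C_v$ the weight $v$. The men and the women have the same total weight. The two ends of a cycle edge have equal weights, while in a link the man is heavier. So $\mu$ contains no link. It therefore consists of a perfect matching of each cycle, which means that $\mu=\nu_Z$ for some $Z$.
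\end{proof}

\begin{rem}
\label{rem:basic}
Neighbors on a cycle never meet the hypothesis of (B), as one is the predecessor of the other. So (B) needs checking only for agents who are absent from each other's basic lists. In particular, the basic lists of any frame satisfy (A)--(C), with $h$ constant, and hence realize $\calP$.
\end{rem}

\section{\texorpdfstring{$k$-Bounded and $k$-Attribute}{k-Bounded and k-Attribute} Preferences}
\label{sec:attribute}

One frame serves for both models. Let $N=2q+p$, and label the indices in $[N]$ by elements of $\calP$ as follows. If the $j$th edge of $H(\calP)$ is $(u,v)$, then $2j-1$ has label $u$ and $2j$ has label $v$. The last $p$ indices have labels $1,\ldots,p$. Let $\pi$ be a permutation of $[N]$ that has one cycle for each label, running through the indices with that label.

The agents are the pairs $(c,i)\in\Z_6\times[N]$. We call $c$ the \dft{class} of the agent; the even classes are women and the odd classes are men. Put
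\[
(c,i)^+=(c+1,i)\quad\text{for } c=0,\ldots,4,\qquad (5,i)^+=(0,\pi(i)).
\]
The agents whose index has label $v$ then form a cycle $C_v$. For each $j\in[q]$, link the woman $(0,2j-1)$ to the man $(1,2j)$. This gives a frame with $6N$ agents, in time $O(p+q)$.

\subsection{Three Acceptable Partners}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
No agent belongs to two links, so the basic lists have length at most three. They realize $\calP$ by Remark~\ref{rem:basic}.
\end{proof}

\subsection{Two Attributes}

For $a=(c,i)$, let $h(a)=i$. Let $t(a)=h(a^+)+1$ if $a$ is a woman who belongs to a link, and let $t(a)=h(a^+)$ otherwise. In both cases $t(a)\in[N]$.

\begin{lem}
\label{lem:blocks}
An instance on these agents realizes $\calP$ if, for all $c$, the list of each agent $a$ of class $c$ begins with the two blocks
\begin{equation}
\label{eqn:blocks}
(c+1,1),\ (c+1,2),\ \ldots,\ (c+1,t(a));\qquad (c,1)^-,\ (c,2)^-,\ \ldots,\ (c,N)^-.
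\end{equation}
\end{lem}

\begin{proof}
The first block contains $a^+$ and the second contains $a^-$. In the $j$th link, the woman lists the man just after her successor $(1,2j-1)$. The man lists the woman, who is $(1,2j-1)^-$, just before his predecessor $(1,2j)^-$. This proves (A). Condition (C) holds because $h$ increases along the first block.

If $a$ and $b$ meet the hypothesis of (B), their classes are adjacent, say $c$ and $c+1$ respectively. Then $b$ lies in the first block of $a$, and $a=(a^+)^-$ comes before $b^-$ in the second block of $b$. Hence $h(a^+)<h(b)\leq t(a)$. By the definition of $t$, this forces $a=(0,2j-1)$ and $b=(1,2j)$ for some $j\in[q]$. So (B) holds, and Lemma~\ref{lem:criterion} applies.
\end{proof}

To produce these lists, we place the three classes of each sex near the three corners of a triangle. An agent of class $c$ prefers points close to the side opposite its own corner. A slight tilt of that side inserts all of class $c-1$ at the desired place within class $c+1$.

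\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $L=5N^2$. We work in the plane $x_0+x_1+x_2=L^3$ and read subscripts modulo~$3$. Place each agent $b$ of class $e$ at the point with
\[
x_{e-1}=L\,h(b),\qquad x_{e+1}=h(b^+).
\]
An agent $a$ of class $c$, with $t=t(a)$, ranks the other sex by increasing \emph{cost} $x_c+t\,x_{c-1}/L^2$. Writing $\alpha=h(b)$ and $\beta=h(b^+)$, we have three cases.
\[
\begin{array}{cccc}
\toprule
\text{class of } b & x_c & x_{c-1} & \text{cost, to the nearest integer}\\
\midrule
c+1 & L\alpha & \beta & L\alpha\\
c-1 & \beta & L^3-L\alpha-\beta & Lt+\beta\\
c+3 & L^3-L\alpha-\beta & L\alpha & L^3-L\alpha-\beta\\
\bottomrule
\end{array}
\]
Indeed, in each row the cost differs from the last entry by at most $t(L\alpha+\beta)/L^2\leq 2N^2/L<1/2$. As $1\leq\alpha,\beta\leq N<L$, the rounded costs in the second row lie strictly between $Lt$ and $L(t+1)$, and those in the third row exceed $L(N+1)$. Within a class, each of $\alpha$ and $\beta$ determines $b$. So there are no ties, and the list of $a$ begins with~\eqref{eqn:blocks}. By Lemma~\ref{lem:blocks} the instance realizes $\calP$.

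Take $(x_0,x_1)$ as the two attributes. On our plane the cost is a constant plus a linear function of $(x_0,x_1)$, and we let $\varphi_a$ be $-L^2$ times that linear function. Each profile consists of four integers of $O(\log N)$ bits and takes $O(1)$ arithmetic operations to compute.
\end{proof}

\section{\texorpdfstring{$k$}{k}-List Preferences}
\label{sec:list}

Here we use the smallest possible frame. Let $C_v$ be the cycle $m_v\to w_v\to m'_v\to w'_v\to m_v$, and link $w'_u$ to $m_v$ for each edge $(u,v)$ of $H(\calP)$. Order linked agents by increasing subscript. Because every edge $(u,v)$ has $u<v$, each basic list is a subsequence of the master list shown beside it.
\[
\begin{array}{cll}
\toprule
\text{agent} & \text{basic list} & \text{master list}\\
\midrule
m_v & w_v,\ (w'_u : (u,v)\text{ an edge}),\ w'_v & w_1,\ldots,w_p,\ w'_1,\ldots,w'_p\\
m'_v & w'_v,\ w_v & w'_1,\ldots,w'_p,\ w_1,\ldots,w_p\\
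w'_u & m_u,\ (m_v : (u,v)\text{ an edge}),\ m'_u & m_1,\ldots,m_p,\ m'_1,\ldots,m'_p\\
w_u & m'_u,\ m_u & m'_1,\ldots,m'_p,\ m_1,\ldots,m_p\\
\bottomrule
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Give the agents of one sex their master lists. Give the agents of the other sex their basic lists, followed by the missing agents in any order. Condition (A) can be read from the table. Condition (B) holds by Remark~\ref{rem:basic}, since an agent $a$ of the second sex prefers to $a^-$ only members of its basic list. Condition (C) holds when $h$ is the subscript. So Lemma~\ref{lem:criterion} applies. There are $4p$ lists, each of length $2p$.
\end{proof}

\begin{rem}
The basic lists alone also realize $\calP$, and a bucket sort produces them in time $O(p+q)$. This recovers the variant in which the lists are incomplete and each sex draws on two master lists~\cite[Theorem~5.3]{CR}.
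\end{rem}

\section{From Pathwidth to Range}
\label{sec:range}

In this construction each agent $a$ has a \dft{level} $h(a)$, which is the index of a bag. The cycle of an element travels up through the bags that contain it and then back down.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
Take a path decomposition of width $k$ with $O(p)$ bags, and write each bag twice in a row. Each $v\in\calP$ now has an interval $[s,t]$ with $s<t$. Let $C_v$ consist of alternating men and women whose levels, in cyclic order, are
\[
s,\ s+1,\ \ldots,\ t,\ t,\ \ldots,\ s+1,\ s.
\]
The two agents of a given level are an odd distance apart, so one is a man and the other a woman. For each edge $(u,v)$ of $H(\calP)$, choose a level common to the two intervals, and link the woman of $C_u$ to the man of $C_v$ at that level. In this frame each level has at most $k+1$ agents of each sex, and the basic list of $a$ involves only the levels $h(a)-1$, $h(a)$ and $h(a)+1$.

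The complete list of $a$ has three parts:
\begin{enumerate}
\item the agents of the other sex with level at most $h(a)-2$, sorted by increasing level;
\item the basic list of $a$;
\item the remaining agents of the other sex, sorted by increasing level.
\end{enumerate}
Condition (A) is clear. If agents absent from each other's basic lists met the hypothesis of (B), then each would have a lower level than the other, so (B) holds. If $a$ prefers $b$ to $a^+$, then $h(b)\leq h(a)-2<h(a^+)$, so (C) holds. By Lemma~\ref{lem:criterion} the instance realizes $\calP$.

Every list is sorted by level, except within three consecutive levels. An agent of level $j$ therefore always comes after those of level at most $j-3$ and before those of level at least $j+3$. This confines the agent's rank to a fixed interval of at most $5(k+1)$ integers. There are $O((k+1)p)$ agents, and the lists can be written in time quadratic in that number.
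\end{proof}

\section{From Range to Pathwidth}
\label{sec:upper}

Let $I$ be a $k$-range instance of size $n$, and put $d=k-1$. Number the women $1,\ldots,n$ in the order of one man's list, and number the men in the order of one woman's list. Writing $h(a)$ for the number of $a$, we have
\begin{equation}
\label{eqn:range}
\abs{P_b(a)-h(a)}\leq d\qquad\text{for all $a$ and $b$ of opposite sexes.}
\end{equation}
Call two agents, possibly equal, \dft{near} if their numbers differ by at most $3d$.

\begin{lem}
\label{lem:near}
If a man and a woman each like the other at least as well as one of their own stable partners, then they are near. In particular, stable partners are near.
\end{lem}

\begin{proof}
Let $\mu$ be stable, and suppose that $a$ likes $b$ at least as well as $\mu(a)$. Let $x$ be any of the first $P_a(b)$ agents on the list of $a$. By stability $P_x(\mu(x))\leq P_x(a)$, so $h(\mu(x))\leq h(a)+2d$ by~\eqref{eqn:range}. The values $h(\mu(x))$ are distinct positive integers, so $P_a(b)\leq h(a)+2d$. Hence $h(b)\leq h(a)+3d$. Now exchange the roles of $a$ and $b$.
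\end{proof}

\begin{lem}
\label{lem:cover}
If $(\rho,\sigma)$ is an edge of $H(\calR(I))$, then some agent on $\rho$ is near some agent on $\sigma$.
\end{lem}

\begin{proof}
We may assume that $\rho$ and $\sigma$ share no agent. Let $Z=\set{\tau:\tau\prec\sigma}\setminus\set{\rho}$. Then $Z$, $Z\cup\set{\rho}$ and $Z\cup\set{\rho,\sigma}$ are downsets, while $Z\cup\set{\sigma}$ is not. By Theorem~\ref{thm:IL}, the matchings $\mu=\mu_Z$ and $\mu'=\mu\sd\rho\sd\sigma$ are stable, and the only stable matching strictly between them is $\mu\sd\rho$.

Since the two cycles are disjoint, $\nu=\mu\sd\sigma$ is another perfect matching strictly between $\mu$ and $\mu'$. So some pair blocks $\nu$. This pair meets $\sigma$, or it would block $\mu$. It also meets $\rho$, or it would block $\mu'$. Thus one of its members is on $\rho$ and the other is on $\sigma$. Each prefers the other to his or her partner in $\nu$, who is a stable partner because $\nu\subseteq\mu\cup\mu'$. By Lemma~\ref{lem:near} they are near.
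\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(v)]
Give each agent $a$ the interval $J_a=[h(a)-3d,\,h(a)]\cap[n]$. The intervals of near agents intersect, as both contain the smaller of the two numbers. For a rotation $\rho$ and for $j\in[n]$, put
\[
J_\rho=\bigcup_{a\text{ on }\rho}J_a,\qquad X_j=\set{\rho : j\in J_\rho}.
\]
Consecutive agents on $\rho$ are stable partners, so $J_\rho$ is a nonempty interval by Lemma~\ref{lem:near}. By Lemma~\ref{lem:cover}, $J_\rho$ meets $J_\sigma$ for each edge $(\rho,\sigma)$ of the Hasse diagram. Hence $X_1,\ldots,X_n$ is a path decomposition of $\calR(I)$.

By Lemma~\ref{lem:near}, an agent $a$ has at most $6d+1$ stable partners. Apply all rotations one at a time, in an order compatible with $\calR(I)$. Each rotation through $a$ moves the partner of $a$ in the same direction along the list of $a$, so there are at most $6d$ such rotations. Each $j$ lies in $J_a$ for at most $2(3d+1)$ agents $a$. Therefore
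\[
\abs{X_j}\leq 12d\,(3d+1)<36k^2.
\]
By Theorem~\ref{thm:gusfield}, the rotations and the endpoints of their intervals can be found in time $O(n^2)$. Filling the bags takes time $O(k^2n)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Complete bipartite graphs occur as Hasse diagrams and have unbounded pathwidth, so no fixed range suffices for all posets.

\section{Algorithmic Implications}
\label{sec:algo}

Let $\shBIS$ be the problem of counting the independent sets of a bipartite graph. Chebolu et al.~\cite{CGM} showed that counting stable matchings takes polynomial time with one attribute, and is as hard to approximate as $\shBIS$ with three or more. Theorem~\ref{thm:main}(ii) settles the remaining case.

\begin{cor}
Counting the stable matchings of a $2$-attribute instance is $\shP$-complete, and is equivalent to $\shBIS$ under approximation-preserving reductions.
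\end{cor}

\begin{proof}
Counting the downsets of a poset is $\shP$-complete~\cite{PB} and equivalent to $\shBIS$ in this sense~\cite{DGGJ}. Theorem~\ref{thm:main}(ii) reduces that problem to ours, and Theorems~\ref{thm:IL} and~\ref{thm:gusfield} give the converse reduction. Both reductions preserve the count.
\end{proof}

\begin{rem}
The fixed-parameter algorithms of~\cite[Section~8]{CR} start from a digraph whose transitive closure is $\calR(I)$, together with a narrow path decomposition of that digraph. Section~\ref{sec:upper} supplies these too. Take the digraph of Theorem~\ref{thm:gusfield} and discard any arc $(\rho,\sigma)$ with $J_\rho\cap J_\sigma=\varnothing$. Every edge of the Hasse diagram survives, so the transitive closure is unchanged, and $X_1,\ldots,X_n$ decomposes what remains.
\end{rem}

\section{Discussion and Questions}
\label{sec:discussion}

Two questions from~\cite{CR} lie close to our arguments but are not answered by them.

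\paragraph{Few lists on both sides.}
In Section~\ref{sec:list}, either sex may be given its master lists. We cannot give them to both sexes at once, since the instance would then depend only on $p$.

\begin{que}
Is there a constant $k$ such that every finite poset is realized with at most $k$ different complete lists for each sex?
\end{que}

\paragraph{The quadratic bound.}
The bound in Section~\ref{sec:upper} is the product of $O(k)$ agents per bag and $O(k)$ rotations per agent. In a frame each agent lies on only one rotation, so frames yield $k$-range instances of pathwidth only $O(k)$. A quadratic example would need a different construction.

\begin{que}
Are there $k$-range instances whose rotation posets have pathwidth $\Omega(k^2)$?
\end{que}

\end{document}
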